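\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hh}{H_{1/2}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Self-adjoint boundary problems for Dirac type operators]
{Self-adjoint boundary problems for Dirac type operators.
A direct proof of the theorem of Br\"uning and Lesch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"uning and Lesch used Fredholm pairs to describe the boundary
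projections for which the model operator $\gamma(\frac{d}{dx}+A)$ is
self-adjoint on its first Sobolev space. We give a short proof of their
theorem in its full generality.

The two range conditions that express self-adjointness are the two blocks
of one bounded self-adjoint operator on the boundary, and an
anticommutation relation allows us to invert this operator. The proof uses
neither the maximal domain nor Sobolev spaces of negative order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Closed manifolds and manifolds with boundary}
A symmetric operator of Dirac type on a closed manifold is self-adjoint on
the Sobolev space of order one. In the presence of a boundary one has to
impose a boundary condition, the basic example being the spectral condition
of Atiyah, Patodi, and Singer \cite{APS}. Br\"uning and Lesch \cite{BL}
determined which pseudodifferential projections can serve this purpose.
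They separate variables in a collar and freeze the coefficients, and so
reduce the question to an abstract operator on the half-line. Their main
theorem concerns this operator, and it is the subject of the present paper.

\subsection{The theorem for the model operator}
Let $A$ be a self-adjoint operator in a complex Hilbert space $H$, and let
$\gamma\in\cL(H)$ satisfy
\begin{equation}\label{gamma}
 \gamma^*=-\gamma,\qquad \gamma^2=-I,\qquad
 \gamma\cD(A)=\cD(A),\qquad \gamma A=-A\gamma .
\end{equation}
We call $A$ \emph{discrete} if its resolvent is compact; this is not
assumed in general. Put
\[
 \Lambda:=(I+A^2)^{1/2},\qquad H_s:=\cD(\Lambda^s),\qquad
 \|\xi\|_s:=\|\Lambda^s\xi\|\qquad(s\ge0),
\]
and $H_\infty:=\bigcap_sH_s$. By \eqref{gamma}, $\gamma$ is unitary and
commutes with $\Lambda$, so it preserves each $H_s$. With
$\R_+:=[0,\infty)$ we introduce
\[
 \cH_0:=L^2(\R_+,H),\qquad
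 \cH_1:=\{f\in L^2(\R_+,H_1)\mid f'\in\cH_0\},
\]
normed by $\|f\|_{\cH_1}^2:=\|f'\|_{\cH_0}^2+\|\Lambda f\|_{\cH_0}^2$. The
scalar products of $H$ and $\cH_0$ are written $\langle\cdot,\cdot\rangle$
and $(\cdot,\cdot)$. The \emph{model operator} is the bounded map
\[
 D:=\gamma\Bigl(\frac{d}{dx}+A\Bigr):\cH_1\longrightarrow\cH_0 .
\]
An orthogonal projection $P$ in $H$ defines two restrictions
$D_{P,0}\subset D_P$ of $D$, regarded as densely defined operators in
$\cH_0$:
\begin{align*}
 \cD(D_{P,0})&:=\{f\in C_0^\infty(\R_+,H_1)\mid Pf(0)=0\},\\
 \cD(D_P)&:=\{f\in\cH_1\mid Pf(0)=0\}.
\end{align*}
We say that $P$ is \emph{$\gamma$-symmetric} if $\gamma^*P\gamma=I-P$. Two
orthogonal projections form a \emph{Fredholm pair} $(P,Q)$ if
$Q:\im P\to\im Q$ is a Fredholm operator.

Let $\Op^0(A)\subset\cL(H)$ consist of the operators that preserve
$H_\infty$ and are bounded there in each of the norms
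$\|\Lambda^s\cdot\|$, $s\in\R$. They preserve every $H_s$. As in \cite{BL},
we consider a $*$-subalgebra $\Psi^0(A)\subset\Op^0(A)$ with two
properties.
\begin{itemize}
\item[($\Psi1$)] It contains the smoothing operators, and it contains
$\varphi(S)$ whenever $S\in\Psi^0(A)$ and $\varphi$ is holomorphic near the
spectrum of $S$ in $\cL(H)$.
\item[($\Psi2$)] It contains a $\gamma$-symmetric orthogonal projection
$P_+$ with
\[ 1_{(0,\infty)}(A)\le P_+\le 1_{[0,\infty)}(A). \]
\end{itemize}
Taking $\varphi=1$ shows that $I\in\Psi^0(A)$. The smoothing operators will
not be needed.

\begin{theorem}[Br\"uning and Lesch {\cite[Thm.~1.3]{BL}}]\label{main}
Assume \textup{($\Psi1$)} and \textup{($\Psi2$)}, and let $P\in\Psi^0(A)$
be an orthogonal projection.
\begin{enumerate}
\item If $P$ is $\gamma$-symmetric and $(P,P_+)$ is a Fredholm pair, then
$D_{P,0}$ is essentially self-adjoint and its closure is $D_P$.
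\item If $A$ is discrete and $D_P$ is self-adjoint, then $P$ is
$\gamma$-symmetric and $(P,P_+)$ is a Fredholm pair.
\end{enumerate}
\end{theorem}

In \cite{BL}, the operator in (2) is written as a restriction of the
adjoint of the minimal operator. By Green's formula \eqref{green} it is
our $D_P$.

We derive Theorem \ref{main} from the following criterion, which needs
neither an algebra nor any assumption on the spectrum of $A$.

\begin{theorem}\label{crit}
Let $P$ be an orthogonal projection in $H$ with $P\Hh\subset\Hh$, and
consider the bounded self-adjoint operator
\begin{equation}\label{T}
 T:=\tfrac12\bigl(2P-I+A\Lambda^{-1}+i\gamma\Lambda^{-1}\bigr).
\end{equation}
Then $D_P$ is self-adjoint if and only if $P$ is $\gamma$-symmetric and
$T\Hh=\Hh$.
\end{theorem}

Two observations lead from here to Theorem \ref{main}. First, $T$ agrees
with $P+P_+-I$ up to an operator of order $-1$. Secondly, the
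anticommutator of $T$ with $i\gamma$ is the positive operator
$\Lambda^{-1}$. The second fact controls the error term in the first.

\subsection{Earlier work}
The original proof occupies Sections 2 to 5 of \cite{BL}. It computes
$D_P^*$ as a restriction of the maximal operator, whose domain has boundary
values only in $H_{-1/2}$, and then shows through several notions of
regularity that $\cD(D_P^*)\subset\cH_1$. A more transparent theory is due
to Ballmann, Br\"uning, and Carron \cite[Sec.~1]{BBC} for discrete $A$, and
to B\"ar and Ballmann \cite{BB} for manifolds with compact boundary. These
authors identify the boundary values of the maximal domain with the hybrid
space
$1_{(-\infty,0]}(A)\Hh\oplus1_{(0,\infty)}(A)H_{-1/2}$. They extend Green's
formula to this space, compute adjoints by duality, and prove a regularity
theorem for the maximal domain. In \cite{BBC}, regularity is also related
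to Fredholm properties in $\Hh$. This is the closest predecessor of
Theorem \ref{crit} that we know.

Here we solve $(D_P\mp i)f=g$ in $\cH_1$ instead. All functions then lie in
$\cH_1$ from the outset, so no regularity theorem has to be proved. The
maximal domain, weak traces, the hybrid space, duality, and interpolation
all drop out, and discreteness of $A$ enters only in the last line of the
proof of (2).

Several of the ideas are borrowed. The reduction to the boundary by a
projection onto Cauchy data is that of Calder\'on and Seeley \cite{See}.
Proving self-adjointness by a range condition on the boundary at a non-real
spectral parameter is familiar from the theory of boundary triples; see
\cite{BHM} for Dirac operators on Euclidean domains. The anticommutation
relation plays the part of a Rellich identity, and Axelsson \cite{Ax} uses
such identities to invert boundary operators of a similar kind. The use of
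($\Psi1$) to obtain an inverse modulo finite rank comes from
\cite[Sec.~5]{BL}. The lemmas in Section \ref{pairs} are classical and are
credited there. Our contribution is the choice of $T$ and the resulting
short argument. It is self-contained apart from textbook functional
analysis.

\section{Sobolev spaces and Cauchy data on the half-line}

\subsection{Boundary values}
The facts in this subsection are standard (cf.\ \cite[Chap.~1]{LM}); we
include the proofs.

\begin{lemma}\label{trace}
The space $C_0^\infty(\R_+,H_\infty)$ is dense in $\cH_1$. The map
$f\mapsto f(0)$ is bounded from $\cH_1$ onto $\Hh$, with the isometric
right inverse $(E\xi)(x):=e^{-x\Lambda}\xi$. For $f,g\in\cH_1$,
\begin{align}
 \|f(0)\|_{1/2}^2&=-2\Re(f',\Lambda f),\label{tr}\\
 (Df,g)-(f,Dg)&=\langle f(0),\gamma g(0)\rangle.\label{green}
\end{align}
\end{lemma}

\begin{proof}
By dominated convergence, $1_{[-n,n]}(A)f\to f$ in $\cH_1$. On the range of
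$1_{[-n,n]}(A)$ all the norms $\|\cdot\|_s$ are equivalent, so the usual
cut-off and mollification give the density.

For $f,g\in C_0^\infty(\R_+,H_\infty)$ we obtain \eqref{tr} and
\eqref{green} by integrating the derivatives of $\langle\Lambda f,f\rangle$
and $\langle\gamma f,g\rangle$; note that $\gamma A$ is symmetric. Now
\eqref{tr} gives $\|f(0)\|_{1/2}\le\|f\|_{\cH_1}$, and everything extends
to $\cH_1$ by continuity. Finally,
$\int_0^\infty2\lambda^2e^{-2x\lambda}dx=\lambda$ and the Spectral Theorem
give $\|E\xi\|_{\cH_1}=\|\xi\|_{1/2}$.
\end{proof}

\begin{lemma}\label{core}
If $P\in\Op^0(A)$ is an orthogonal projection, then $\cD(D_{P,0})$ is dense
in $\cD(D_P)$ for the graph norm.
\end{lemma}

\begin{proof}
Choose $\chi\in C_0^\infty(\R_+)$ with $\chi(0)=1$. The map
$f\mapsto f-\chi EPf(0)$ is bounded on $\cH_1$, is the identity on
$\cD(D_P)$, and sends the dense subspace $C_0^\infty(\R_+,H_\infty)$ into
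$\cD(D_{P,0})$. This proves density in the $\cH_1$-norm, which dominates
the graph norm.
\end{proof}

\subsection{The equation without boundary condition}
The bounded self-adjoint operators $A\Lambda^{-1}$ and
$i\gamma\Lambda^{-1}$ anticommute, and their squares add up to $I$. Hence
$(A\pm i\gamma)\Lambda^{-1}$ are self-adjoint involutions, and
\[
 C_\pm:=\tfrac12\bigl(I+(A\pm i\gamma)\Lambda^{-1}\bigr)
\]
are orthogonal projections. They commute with $\Lambda$, so they preserve
each $H_s$. From \eqref{gamma} we get
\begin{equation}\label{Csym}
 \gamma^*C_-\gamma=I-C_+ .
\end{equation}

\begin{prop}\label{cauchy}
For either sign, $D\mp i:\cH_1\to\cH_0$ is surjective, and the boundary
values of its kernel form the space $C_\pm\Hh$.
\end{prop}

\begin{proof}
Fix the sign and put $C:=C_\pm$ and $B:=A\pm i\gamma=(2C-I)\Lambda$. Then
$D\mp i=\gamma(\frac{d}{dx}+B)$, so we may consider $\frac{d}{dx}+B$
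instead. The operator $B$ is self-adjoint and invertible, and
\[
 \|(i\tau+B)\xi\|^2=\tau^2\|\xi\|^2+\|\Lambda\xi\|^2,
 \qquad \tau\in\R,\ \xi\in H_1 .
\]
Extend $g\in\cH_0$ by zero to $\R$, and define $f$ through its Fourier
transform, $\hat f(\tau):=(i\tau+B)^{-1}\hat g(\tau)$. By Plancherel's
Theorem, the restriction of $f$ to $\R_+$ lies in $\cH_1$ and solves
$f'+Bf=g$.

If $\xi\in C\Hh$, then $E\xi$ solves $f'+Bf=0$ with boundary value $\xi$.
Conversely, let $f\in\cH_1$ be any solution and put $v:=(I-C)f$. Then
$v'=\Lambda v$, and \eqref{tr} reads
$\|v(0)\|_{1/2}^2=-2\|\Lambda v\|_{\cH_0}^2$. Thus $v=0$ and
$f(0)\in C\Hh$.
\end{proof}

\section{Fredholm pairs and operators with two norms}\label{pairs}

The first lemma is a special case of a known fact about pairs of
projections (cf.\ \cite{ASS}).

\begin{lemma}\label{fred}
Two $\gamma$-symmetric orthogonal projections $P,Q$ form a Fredholm pair if
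and only if $P+Q-I$ is a Fredholm operator in $H$.
\end{lemma}

\begin{proof}
The operator $P+Q-I$ is the direct sum of $Q:\im P\to\im Q$ and
$-(I-Q):\ker P\to\ker Q$. Up to sign, conjugation by $\gamma$ carries one
summand into the other.
\end{proof}

The second is a form of the theorem of Krein \cite{Kr} and Lax \cite{Lax}
on spaces with two norms.

\begin{lemma}\label{lax}
If $S\in\cL(H)$ is self-adjoint and $S\Hh=\Hh$, then $S$ is invertible in
$\cL(H)$.
\end{lemma}

\begin{proof}
By the Closed Graph and Open Mapping Theorems there is $M>0$ such that each
$\xi\in\Hh$ equals $S\xi_1$ with $\|\xi_1\|_{1/2}\le M\|\xi\|_{1/2}$. By
iteration, $\xi=S^n\xi_n$ with $\|\xi_n\|\le M^n\|\xi\|_{1/2}$. The
spectral projection $Q$ of $S$ for $[-\frac1{2M},\frac1{2M}]$ therefore
satisfies $\|Q\xi\|\le2^{-n}\|\xi\|_{1/2}$ for all $n$. Since $\Hh$ is
dense in $H$, we have $Q=0$.
\end{proof}

\section{Self-adjointness for the model operator}

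In this section $P$ is an orthogonal projection with $P\Hh\subset\Hh$.

\begin{lemma}\label{sym}
If $P$ is $\gamma$-symmetric, then $D_P$ is symmetric. If $D_P$ is
self-adjoint, then $P$ is $\gamma$-symmetric.
\end{lemma}

\begin{proof}
Put $P':=\gamma^*(I-P)\gamma$, so that $\gamma$-symmetry means $P'=P$. The
boundary values of $\cD(D_P)$ form the dense subspace $(I-P)\Hh$ of
$\ker P$. By \eqref{green}, a function $g\in\cH_1$ thus satisfies
\begin{equation}\label{adj}
 (Df,g)=(f,Dg)\quad\text{for all }f\in\cD(D_P)
\end{equation}
if and only if $P'g(0)=0$. This gives the first assertion. If $D_P$ is
self-adjoint, then \eqref{adj} is also equivalent to $Pg(0)=0$. Hence
$(I-P')\Hh=(I-P)\Hh$, and taking closures in $H$ yields $P'=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemma \ref{sym} we may assume that $P$ is $\gamma$-symmetric and $D_P$
is symmetric. Then $D_P$ is self-adjoint if and only if both operators
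$D_P\mp i$ are surjective \cite[Thm.~VIII.3]{RS}.

Since $D\mp i$ is surjective on $\cH_1$, its restriction $D_P\mp i$ is
surjective exactly when $\cH_1=\cD(D_P)+\ker(D\mp i)$. The map
$f\mapsto Pf(0)$ sends $\cH_1$ onto $P\Hh$ and has kernel $\cD(D_P)$. By
Proposition \ref{cauchy} it sends $\ker(D\mp i)$ onto $PC_\pm\Hh$.
Consequently, $D_P$ is self-adjoint if and only if
\begin{equation}\label{ranges}
 PC_+\Hh=P\Hh\qquad\text{and}\qquad PC_-\Hh=P\Hh .
\end{equation}
Now
\[
 T=P+C_+-I=PC_+-(I-P)(I-C_+),
\]
and $(I-P)(I-C_+)=\gamma^*PC_-\gamma$ by \eqref{Csym}. The components
$C_+\xi$ and $(I-C_+)\xi$ of $\xi\in\Hh$ can be chosen independently, so
\[
 T\Hh=PC_+\Hh\oplus\gamma^*PC_-\Hh
 \ \subset\ P\Hh\oplus\gamma^*P\Hh=\Hh .
\]
The inclusion holds summand by summand. It is an equality precisely when
\eqref{ranges} holds.
\end{proof}

\section{Invertibility of the boundary operator}

We now assume ($\Psi1$) and ($\Psi2$). For a $\gamma$-symmetric orthogonal
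projection $P\in\Psi^0(A)$, we compare $T$ with the self-adjoint operator
\[
 Y:=P+P_+-I\in\Psi^0(A).
\]

\begin{lemma}\label{two}
There is $K\in\cL(H)$ with
\begin{equation}\label{diff}
 T-Y=\Lambda^{-1}K .
\end{equation}
Moreover, for all $\xi\in H$,
\begin{equation}\label{rellich}
 \|\Lambda^{-1/2}\xi\|^2\le2\|T\xi\|\,\|\xi\| .
\end{equation}
\end{lemma}

\begin{proof}
By ($\Psi2$), $J:=2P_+-I$ satisfies $A=J|A|$. Hence
\[
 2(T-Y)=(A+i\gamma)\Lambda^{-1}-J
 =\bigl(i\gamma-J(\Lambda-|A|)\bigr)\Lambda^{-1}.
\]
As $\Lambda-|A|$ is bounded and $T-Y$ is self-adjoint, taking adjoints
gives \eqref{diff}.

In \eqref{T}, the terms $2P-I$ and $A\Lambda^{-1}$ anticommute with
$i\gamma$, and the last term commutes with it. Therefore
\[
 (i\gamma)T+T(i\gamma)=\Lambda^{-1},
\]
so $\|\Lambda^{-1/2}\xi\|^2=2\Re\langle T\xi,i\gamma\xi\rangle$. This
implies \eqref{rellich}.
\end{proof}

\begin{prop}\label{inv}
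If $Y$ is a Fredholm operator in $H$, then $T\Hh=\Hh$.
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker Y$ and put $Z:=Y+\Pi$.
Since $Y$ is self-adjoint and Fredholm, $0$ is not an accumulation point of
its spectrum. Thus $Z$ is invertible, and $\Pi$ and $Z^{-1}$ are
holomorphic functions of $Y$. By ($\Psi1$), both preserve $\Hh$. The
subspace $\Pi\Hh$ is dense in the finite-dimensional space $\Pi H$, so
$\Pi H=\Pi\Hh\subset\Hh$.

It follows that the self-adjoint operator $R:=T-Z=\Lambda^{-1}K-\Pi$ maps
$H$ into $\Hh$. By the Closed Graph Theorem $L:=\Lambda^{1/2}R$ is bounded,
and $R=R^*=L^*\Lambda^{-1/2}$. For $\xi\in H$ we have
\begin{equation}\label{param}
 \xi=Z^{-1}(T\xi-R\xi).
\end{equation}
Together with \eqref{rellich} this gives, for some constant $c$,
\[
 \|\xi\|\le c\|T\xi\|+c\bigl(\|T\xi\|\,\|\xi\|\bigr)^{1/2}
 \le\bigl(c+\tfrac12c^2\bigr)\|T\xi\|+\tfrac12\|\xi\| .
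\]
So the self-adjoint operator $T$ is bounded away from zero, and hence
invertible in $\cL(H)$. If $T\xi\in\Hh$, then \eqref{param} shows that
$\xi\in\Hh$. Thus $\Hh\subset T\Hh$, and the reverse inclusion is clear
from \eqref{T}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{fred}, $Y$ is Fredholm. Proposition \ref{inv} and
Theorem \ref{crit} show that $D_P$ is self-adjoint. In particular it is
closed, so by Lemma \ref{core} it is the closure of $D_{P,0}$.

(2) By Theorem \ref{crit}, $P$ is $\gamma$-symmetric and $T\Hh=\Hh$. By
Lemma \ref{lax}, $T$ is invertible in $\cL(H)$. Since $A$ is discrete,
$\Lambda^{-1}$ is compact. Hence $Y=T-\Lambda^{-1}K$ is Fredholm, and
Lemma \ref{fred} shows that $(P,P_+)$ is a Fredholm pair.
\end{proof}

\begin{remark}
For $P=I-P_+$ we have $Y=0$, so $T=\Lambda^{-1}K$ maps $H$ into $H_1$. If
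$A$ is unbounded, Theorem \ref{crit} shows that $D_P$ is not self-adjoint,
as was observed in \cite{BL}. If instead $A=0$, then $T^2=\frac12I$ and
$D_P$ is self-adjoint. When $\dim H=\infty$, the pair $(P,P_+)$ is
nevertheless not Fredholm. Discreteness therefore cannot be omitted from
Theorem \ref{main}\,(2).
\end{remark}

\end{document}
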